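\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\taum}{\tau_{\mathrm{mix}}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The mixing time of mean-field Gibbs--Ornstein--Uhlenbeck processes:\\ a necessary and sufficient condition, and the critical case}
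\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markov chains in $\RR^m$ with steps of order $1/n$ whose mean follows a vector field towards a stable zero. The rescaled increments need only have bounded second moments and be uniformly nondegenerate near the zero. Their law may depend on the state in an arbitrary measurable way.

For a linearly stable zero, we prove that the mixing time from every point of the basin equals, up to $O(n)$, the time the flow needs to come within distance $n^{-1/2}$ of the zero, if and only if the stationary law concentrates at the zero and copies started there at distance $O(1/n)$ can coalesce in $O(n)$ steps with probability bounded below. For a $C^2$ field the worst-case mixing time is then
\[
\frac{n}{\lambda_1}\bigl(\log n+2(k-1)\log\log n\bigr)+O(n),
\]
where $\lambda_1$ is the least real part of an eigenvalue of the Jacobian and $k$ is the size of the largest corresponding Jordan block. This removes the symmetry, boundedness and Lipschitz hypotheses from a theorem of Jonasson. Without linear stability, mixing is slower by a power of $n$. At a critical zero of order $p$ it takes time $\Theta(n^{2p/(p+1)})$, and there is no cutoff.

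The proofs replace path coupling by a Krylov--Safonov estimate for discrete-time processes with two moments.
\end{abstract}

\section{Introduction}

Glauber dynamics for mean-field spin systems, Metropolis samplers for concentrated targets and stochastic gradient descent all take steps of size $1/n$ whose mean is given by a vector field. Jonasson \cite{J} calls such chains mean-field Gibbs--Ornstein--Uhlenbeck (MFGOU) processes. When the field has a globally attracting zero, he proves that the mixing time is $\lambda_1^{-1}n\log n+O(n)$, with $\lambda_1$ the smallest eigenvalue of the Jacobian. His proof requires four things: a Jacobian that is symmetric in suitable coordinates, bounded increments, an increment law that is Lipschitz in total variation as a function of the state, and a fixed symmetric component in that law.

In this paper we remove all four requirements and find the exact condition under which the mixing time is given by the flow. We also treat zeros that are not linearly stable, a question raised in \cite[Section 5]{J}.

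We use the following conventions.
\begin{itemize}
\item The dimension $m$ is fixed, and all statements concern sufficiently large $n$.
\item $Q$ and $q$ denote large and small positive constants. They do not depend on $n$ and may change from line to line.
\item $|\cdot|$ is the Euclidean norm, balls are closed, and numbers of steps are rounded down.
\end{itemize}

\smallskip
\noindent{\bf Elliptic MFGOU:} For each $n$, let $\cY=\cY^{(n)}=\{Y_t\}_{t\ge0}$ be a Markov chain on a Borel subset of $\RR^m$, with kernel $P$ and a stationary distribution $\pi=\pi^{(n)}$. Write $\xi(y)$ for a random variable with the law of $n(Y_1-y)$ given $Y_0=y$. Let $f$ be a $C^1$ vector field on $\RR^m$, and let $y_0$ be an asymptotically stable equilibrium of the flow $\varphi_s$ of $\dot y=-f(y)/2$. Assume that every point of a fixed ball $B(y_0,\kappa)$ is within distance $O(1/n)$ of a state. We call $\{\cY^{(n)}\}$ an \emph{elliptic MFGOU family} if
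\begin{itemize}
\item[(E1)] $\E[\xi(y)]=-f(y)/2+O(1/n)$ and $\E|\xi(y)|^2=O(1)$, uniformly over the states in any compact set,
\item[(E2)] $\E|e^\top\xi(y)|\ge q$ for all unit vectors $e$ and all states $y\in B(y_0,\kappa)$.
\end{itemize}

Only the mean of $\xi(y)$ is assumed regular. Its covariance, for instance, may be discontinuous everywhere and need not converge as $n\to\infty$.

Write $\cJ=\nabla f(y_0)$ and let $\cB$ be the basin of attraction of $y_0$. The zero is \emph{linearly stable} if all eigenvalues of $\cJ$ have positive real parts. In that case, let $\lambda_1$ be the least of these real parts, let $k$ be the size of the largest Jordan block whose eigenvalue has real part $\lambda_1$, and put
\[
t_n(y)=n\inf\{s\ge0:|\varphi_s(y)-y_0|\le n^{-1/2}\},\qquad
t_n^*=\frac{n}{\lambda_1}\bigl(\log n+2(k-1)\log\log n\bigr).
\]
Some statements use the following condition, which holds whenever $f$ is $C^2$:
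\begin{equation}\label{eq:quad}
f(y)=\cJ(y-y_0)+O(|y-y_0|^2).
\end{equation}

The \emph{overlap} of two states after $t$ steps is $\ov_t(y,y')=1-\|P^t(y,\cdot)-P^t(y',\cdot)\|_{TV}$. Set
\[
\alpha_t(R,\rho)=\inf\{\ov_t(y,y'):\ y,y'\in B(y_0,\rho),\ |y-y'|\le R/n\}.
\]
The family is \emph{locally coalescent within radius} $\rho=\rho_n$ if for each $R$ there is a $C$ such that $\liminf_n\alpha_{Cn}(R,\rho)>0$. This concerns only states whose distance is comparable to a single step, and it allows them $Cn$ steps to meet with some fixed probability. The family is \emph{concentrated} if $\pi^{(n)}$ converges weakly to the point mass at $y_0$.

We can now state the main result. The notation for mixing times is recalled in Section \ref{subsec:tv}.

\begin{theorem}\label{thm:main}
For an elliptic MFGOU family with a linearly stable zero, the following are equivalent.
\begin{itemize}
\item[(i)] The family is concentrated and locally coalescent within radius $n^{-1/2}$.
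\item[(ii)] For every $\ep\in(0,1)$ and every compact $K\subset\cB$, uniformly over the states $y\in K$,
\[
\taum(\cY;\ep,y)=t_n(y)+O_{\ep,K}(n).
\]
\end{itemize}
If they hold and $f$ satisfies \eqref{eq:quad}, then for every compact neighborhood $K\subset\cB$ of $y_0$,
\[
\taum(\cY;\ep,K)=\frac{n}{\lambda_1}\bigl(\log n+2(k-1)\log\log n\bigr)+O_{\ep,K}(n).
\]
\end{theorem}

Both parts of (i) can be checked from one step of the chain. Call a finite measure $\nu$ on $\RR^m$ \emph{aperiodic} in either of two cases: some convolution power of $\nu$ has a nonzero absolutely continuous part, or all states lie in $\frac1n\Z^m$ and the differences between atoms of $\nu$ generate $\Z^m$.

\begin{proposition}\label{prop:criteria}
Consider an elliptic MFGOU family.
\begin{itemize}
\item[(a)] Suppose that for some aperiodic $\nu$,
\begin{equation}\label{eq:minor}
\sup_A\bigl(\nu(A)-\Pro(\xi(y)\in A)\bigr)\to0\qquad\text{as }n\to\infty\text{ and }y\to y_0.
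\end{equation}
Then the family is locally coalescent within any radius $\rho_n\to0$. Moreover, \eqref{eq:minor} by itself implies {\rm(E2)} for small $\kappa$.
\item[(b)] Suppose that for some compact $K\subset\cB$, some measurable $V\ge0$ and all states $y$,
\begin{equation}\label{eq:foster}
\E_y[V(Y_1)]\le V(y)-\frac qn\one_{\{y\notin K\}}+\frac Q{n^2}.
\end{equation}
Then the family is concentrated. If all states lie in $K$, one can take $V=0$.
\end{itemize}
\end{proposition}

The next corollary gives bounds over the whole state space. Its second part assumes no coalescence at all.

\begin{corollary}\label{cor:global}
Consider an elliptic MFGOU family with a linearly stable zero satisfying \eqref{eq:quad}.
\begin{itemize}
\item[(a)] If it is locally coalescent within radius $n^{-1/2}$ and satisfies \eqref{eq:foster}, then for all states $y$,
\[
\taum(\cY;\ep,y)\le t_n^*+O_\ep(n(1+V(y))).
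\]
If $V$ is bounded, then $\taum(\cY;\ep)=t_n^*+O_\ep(n)$, so there is cutoff at $t_n^*$.
\item[(b)] Suppose that all states lie in a fixed compact subset of $\cB$. For each $\ep$ there is an $R$ such that, with $c_n=\inf_{s\ge n}s/\alpha_s(R,n^{-1/2})$,
\[
t_n^*-O_\ep(n)\le\taum(\cY;\ep)\le t_n^*+O_\ep(c_n).
\]
For $\ep=1/4$ we have $\taum(\cY;1/4)=\Theta(n\log n+c_n)$.
\end{itemize}
\end{corollary}

\begin{remark}
Corollary \ref{cor:global}(a) contains the mixing-time bound of \cite[Theorem 1.1]{J}. The discrete and semicontinuous families defined there satisfy \eqref{eq:minor}, and Taylor's formula turns the Lyapunov hypothesis into \eqref{eq:foster}. On an unbounded state space this last step needs error terms that are uniform in $y$, which is also used in \cite[Section 3.3]{J}. The formula for $t_n^*$ confirms the extension to nonsymmetric Jacobians expected in \cite[Remark 1.6]{J}.

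The slow starting points are determined by the nonlinear flow. A nonzero projection on the slowest eigenspace, the example given in \cite{J}, is not always enough: for $f(y)=(y_1+y_2^2,3y_2)$, the orbit of $y=(1/5,1)$ stays on the parabola $y_1=y_2^2/5$, and $t_n(y)=\frac13n\log n+O(n)$.
\end{remark}

\begin{remark}
The moment conditions cannot be dropped, and (i) is not automatic. Let $m=1$ and
\[
Y_{t+1}=\Bigl(1-\frac1{2n}\Bigr)Y_t+\frac{\sigma_n}nZ_t
\]
with i.i.d.\ $Z_t$, so that $t_n^*=n\log n$. If $Z_t$ is symmetric $\gamma$-stable, then $Y_t$ is stable with center $(1-\frac1{2n})^tY_0$, and for $t\gg n$ its scale is asymptotic to that of $\pi$, which is of order $\sigma_nn^{1/\gamma-1}$. For $1<\gamma<2$ and $\sigma_n=1$, the mixing time from $1$ is therefore $2(1-1/\gamma)n\log n+O(n)$. For $\gamma=2$ and $\sigma_n=n^{-1/2}$ it is $2n\log n+O(n)$. Both families are concentrated and locally coalescent; the first lacks only the second moment and the second lacks only (E2). Finally, $Z_t=\pm1$ and $\sigma_n=1$ give a concentrated elliptic family that never mixes, since $Y_t$ has finite support and $\pi$ has no atoms.
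\end{remark}

Linear stability is also necessary for mixing in time of order $n\log n$.

\begin{theorem}\label{thm:slow}
Consider an elliptic MFGOU family satisfying \eqref{eq:quad} whose zero is not linearly stable. For every $\ep\in(0,1)$ and every neighborhood $K$ of $y_0$,
\[
\taum(\cY;\ep,K)\ge n^{1+1/(4m+4)}.
\]
\end{theorem}

The exact order can be found when the restoring force in the neutral directions has a homogeneous leading term.

\smallskip
\noindent{\bf Critical zeros:} Let $p>1$. The zero $y_0$ is \emph{critical of order $p$} if there are local $C^2$ coordinates $y=(u,v)\in\RR^d\times\RR^{m-d}$ centered at $y_0$, with $1\le d\le m$, in which the flow is given by
\begin{equation}\label{eq:normal}
\dot u=\Omega u-g(u)+o(|y|^p),\qquad \dot v=-Av+o(|v|)+O(|y|^p)\qquad(y\to0).
\end{equation}
Here the eigenvalues of $A$ have positive real parts, $\Omega$ is skew-symmetric, and $g$ is continuous and positively homogeneous of degree $p$. We also require a function $W$, positively homogeneous of degree $2$, which for $u\ne0$ is positive and $C^2$ and satisfies $\nabla W(u)^\top\Omega u=0$ and $\nabla W(u)^\top g(u)>0$.

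\smallskip
When $\Omega=0$, such a $W$ exists as soon as the origin is asymptotically stable for $\dot u=-g(u)$ \cite{Ro}. For smooth $f$, the normal form theorem \cite[Chapter 3]{GH} gives \eqref{eq:normal} with $W=|u|^2$ in the two standard critical situations. One is a simple zero eigenvalue with reduced equation $\dot u=-cu^p+\cdots$, where $p$ is odd and $c>0$. The other is a Hopf point with negative first Lyapunov coefficient, where $p=3$. In both, the remaining eigenvalues of $\cJ$ are to have positive real parts.

\begin{theorem}\label{thm:critical}
Consider an elliptic MFGOU family whose zero is critical of order $p$. Assume that it is concentrated and locally coalescent within radius $n^{-1/(p+1)}$. Then for every $\ep\in(0,1)$ and every compact neighborhood $K\subset\cB$ of $y_0$,
\[
\taum(\cY;\ep,K)=\Theta_\ep\bigl(n^{2p/(p+1)}\bigr).
\]
For some $\ep>0$ we have $\taum(\cY;\ep,K)\ge2\taum(\cY;1-\ep,K)$ for all large $n$, so there is no cutoff along any subsequence.
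\end{theorem}

Besides \cite{J}, the result closest to Theorem \ref{thm:main} is that of Barbour, Brightwell and Luczak \cite{BBL}. They prove the analogue of (ii), at any linearly stable zero, for continuous-time lattice chains with finitely many jump types and $C^1$ jump rates. The definition of $t_n(y)$ is theirs. Barrera and Jara \cite{BJ} treat flows perturbed by a small Brownian motion, and the $\log\log$ correction for Jordan blocks appears in their work. At criticality, the order $n^{3/2}$ and the absence of cutoff are known for the Curie--Weiss model \cite{LLP,DLP}, and Barrera, da Costa and Jara \cite{BCJ} prove gradual convergence for one-dimensional diffusions in degenerate convex potentials. All these results use smoothness of the noise in the state.

Without that smoothness, copies started close together cannot be given nearly equal increments, and there need be no limiting diffusion. We therefore do not construct a coupling. Suppose that two copies have almost disjoint laws at a late time. Then at most earlier times, each copy is with high probability in a state that reveals which copy it is. We show that any such collection of typical states, for either copy, comes within distance $O(1/n)$ of most points of space-time. This produces two states at distance $O(1/n)$ with almost disjoint futures, which local coalescence forbids.

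The spreading property just described is an estimate of Krylov--Safonov type \cite{KS}. Discrete versions are known for difference equations on meshes \cite{KT90,KT98,La}, and for bounded symmetric increments with a uniform component \cite{ABP}. They do not cover our setting, so we prove the version we need. The proof adapts the sliding paraboloids and the covering argument of Savin \cite{Sa}, whose parabolic form is due to Wang \cite{Wa}.

\smallskip
Section \ref{sec:prelim} proves this estimate and converts it into a bound on overlaps. Section \ref{sec:proofs} proves the results stated above. Section \ref{sec:appl} establishes the mixing times that \cite{J} predicts for the Metropolis--Hastings algorithm and for untruncated Hamiltonian Monte Carlo, and treats a nonreversible spin system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Overlap and mixing time}\label{subsec:tv}

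We write
\[
\taum(\cY;\ep,y)=\inf\{t:\|P^t(y,\cdot)-\pi\|_{TV}\le\ep\}.
\]
Its supremum over the states in $K$ is $\taum(\cY;\ep,K)$, and its supremum over all states is $\taum(\cY;\ep)$. Cutoff means that the ratio of the mixing times at levels $\ep$ and $1-\ep$ tends to $1$ for every $\ep\in(0,1)$. The overlap is nondecreasing in $t$, and
\begin{equation}\label{eq:ov}
\ov_t(y,y')=\min_A\bigl(P^t(y,A)+P^t(y',A^c)\bigr).
\end{equation}
The first part of the next lemma is a form of Doeblin's argument.

\begin{lemma}\label{lem:tv}
\begin{itemize}
\item[(a)] Suppose that $\ov_s\ge\alpha$ on $D\times D$, that $\pi(D)\ge1-\gamma$, and that $P^{t+js}(y,D)\ge1-\gamma$ for $0\le j<l$. Then
\[
\|P^{t+ls}(y,\cdot)-\pi\|_{TV}\le\gamma+(1-\gamma)(1-\alpha)^l.
\]
\item[(b)] If $A_1,\dots,A_l$ are disjoint and $P^t(y_j,A_j)\ge1-1/l$ for each $j$, then $\|P^t(y_j,\cdot)-\pi\|_{TV}\ge1-2/l$ for some $j$.
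\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta_j=\|P^{t+js}(y,\cdot)-\pi\|_{TV}$. The positive and negative parts of $P^{t+js}(y,\cdot)-\pi$ both have mass $\delta_j$, of which at least $\delta_j-\gamma$ lies in $D$. Hence $\delta_{j+1}\le\delta_j-\alpha(\delta_j-\gamma)$, which gives (a). For (b), one of the sets has $\pi(A_j)\le1/l$.
\end{proof}

\subsection{Elliptic processes}\label{subsec:elliptic}

Let $\Lambda\ge1$ and $N\ge2\Lambda^2$. Let $X=\{X_t\}$ be a process in $\RR^d$ adapted to a filtration $\{\cF_t\}$. Write $\Delta_t=X_{t+1}-X_t$, and let $\E_t$ and $\Pro_t$ denote conditioning on $\cF_t$. We call $X$ \emph{$(\Lambda,N)$-elliptic} if almost surely, for all $t$ and all unit vectors $e$,
\begin{equation}\label{eq:ell}
|\E_t\Delta_t|\le\frac\Lambda N,\qquad \E_t|\Delta_t|^2\le\Lambda,\qquad \E_t|e^\top\Delta_t|\ge\frac1\Lambda.
\end{equation}
The property is preserved if we condition on an event in $\cF_s$ and restart the clock at time $s$. In Sections \ref{subsec:elliptic} and \ref{subsec:KS}, $X$ is such a process, and constants depend only on $d$ and $\Lambda$ unless otherwise indicated.

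Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\max_{s\le t}|X_s-X_0|\le\frac{\Lambda t}N+2\sqrt{\Lambda t}\le3\Lambda\sqrt t\qquad(t\le N^2).
\end{equation}
With $b=1/(64\Lambda^3)$ we also have, for every $\cF_t$-measurable unit vector $e$,
\begin{equation}\label{eq:push}
\Pro_t\bigl(e^\top\Delta_t\ge b,\ |\Delta_t|\le1/b\bigr)\ge b.
\end{equation}
Indeed, if $\theta$ denotes this probability, then $1/(4\Lambda)\le\E_t(e^\top\Delta_t)_+\le b+b\Lambda+\sqrt{\Lambda\theta}$, and $b+b\Lambda\le1/(8\Lambda)$.

We first show, by a standard barrier argument, that $X$ can be steered along a line.

\begin{lemma}\label{lem:steer}
For every $L\ge1$ there are $c,r_0>0$ with the following property. Let $r_0\le r\le N$, $s\le Lr^2$ and $x,w\in\RR^d$ with $|w|\le L/r$. If $|X_0-x|\le r/2$ almost surely, then
\[
\Pro\bigl(|X_t-x-tw|<r\text{ for all }t\le s\bigr)\ge c.
\]
\end{lemma}

\begin{proof}
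Put $Z_t=(X_t-x-tw)/r$, $\psi_t=1-|Z_t|^2$ and $\delta_t=\psi_{t+1}-\psi_t$. Constants here may depend on $L$. On $\{\psi_t>0\}$, \eqref{eq:ell} gives $\E_t\delta_t\ge-Q_1/r^2$. If in addition $\psi_t\le3/4$, then \eqref{eq:push} with $e=-Z_t/|Z_t|$ shows, for $r_0$ large, that $\delta_t\ge b/(2r)$ with conditional probability at least $b$.

For $\psi>0$ and real $\delta$ we have $(\psi+\delta)_+^2\ge\psi^2+2\psi\delta+\delta_+^2$. So on $\{\psi_t>0\}$,
\[
\E_t(\psi_{t+1})_+^2\ge\psi_t^2+\frac1{r^2}\Bigl(\frac{b^3}4\one_{\{\psi_t\le3/4\}}-2Q_1\psi_t\Bigr)\ge\Bigl(1-\frac Q{r^2}\Bigr)\psi_t^2.
\]
The last step uses $2Q_1\psi\le b^3/4+4Q_1^2\psi^2/b^3$ when $\psi\le3/4$, and $2\psi\le3\psi^2$ otherwise. Iterating,
\[
\E\bigl[\psi_s^2;\ \psi_t>0\text{ for all }t\le s\bigr]\ge\tfrac9{16}(1-Q/r^2)^{Lr^2}\ge c.
\]
Since $\psi_s\le1$, the lemma follows.
\end{proof}

Let $[x]\in\Z^d$ be the coordinatewise integer part of $x$. For a sequence $H=\{H_t\}$ of events $H_t\in\cF_t$, define its \emph{trace} by
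\[
\tr(H)=\bigl\{(t,z)\in\Z_{\ge0}\times\Z^d:\ \Pro(H_t\cap\{[X_t]=z\})>0\bigr\}.
\]
The next lemma plays the part of the Aleksandrov--Krylov maximum principle. It says that likely events have a trace of positive density.

\begin{lemma}\label{lem:abp}
There are $\beta_0>0$ and $L_0\ge1$ with the following property. Let $T$ be an integer with $r:=\sqrt T\in[d,N]$. If $|X_0-x|\le r$ almost surely and $\sum_{t<T}\Pro(H_t^c)\le\beta_0T$, then $\tr(H)$ has at least $qr^{d+2}$ points in $[0,T)\times B(x,L_0r)$.
\end{lemma}

\begin{proof}
For $0\le t\le T$ and $y\in\Z^d\cap B(x,r)$, put
\[
F_t(y)=|X_t-y|^2+\frac1{\beta_0}\sum_{s=t}^{T-1}\Pro_t(H_s^c),\qquad \mu_t(y)=\operatorname*{ess\,inf}F_t(y)\ge0.
\]
Then $\mu_0(y)\le\E F_0(y)\le5T$. By \eqref{eq:ell} and the inequality $2|X_t-y|/N\le1+F_t(y)/T$,
\[
\E_tF_{t+1}(y)\le\Bigl(1+\frac\Lambda T\Bigr)F_t(y)+2\Lambda-\frac1{\beta_0}\one_{H_t^c}.
\]
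The left side is at least $\mu_{t+1}(y)$. Hence $\mu_{t+1}(y)\le(1+\Lambda/T)\mu_t(y)+2\Lambda$, and $\mu_t(y)\le e^\Lambda(5+2\Lambda)T$ for all $t$.

The event $B_t(y)=\{F_t(y)\le\mu_t(y)+1\}$ has positive probability. By the above there is a constant $A$, not depending on $\beta_0$, such that $\mu_t(y)+1\le AT$ and
\begin{equation}\label{eq:contact}
\mu_{t+1}(y)\le\E_tF_{t+1}(y)\le\mu_t(y)+A-\frac1{\beta_0}\one_{H_t^c}\qquad\text{on }B_t(y).
\end{equation}
Take $\beta_0=1/(5A)$. Call a pair $(t,y)$ with $t<T$ \emph{regular} if $\mu_{t+1}(y)\ge\mu_t(y)-3A$. For fixed $y$, the numbers $A+\mu_t(y)-\mu_{t+1}(y)$ are nonnegative with sum at most $2AT$, so at least half of the times are regular. There are thus at least $qr^{d+2}$ regular pairs. For each of them, \eqref{eq:contact} shows that $B_t(y)\subseteq H_t$ up to a null set.

Divide every unit lattice cube into a fixed number of cells of diameter at most $b/2$. Assign to each regular pair $(t,y)$ a cell $D$ such that $B_t(y)\cap\{X_t\in D\}$ has positive probability. The time $t$ and the unit cube containing $D$ give a point of $\tr(H)$. Since $|X_t-y|^2\le AT$ on $B_t(y)$, this point lies in $[0,T)\times B(x,L_0r)$ with $L_0=\sqrt A+2$. It remains to prove that each point arises from a bounded number of regular pairs.

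Suppose that $(t,y)$ and $(t,y')$ are assigned the same cell $D$. The function $\ell(z)=|z-y|^2-|z-y'|^2$ is affine with gradient $2(y'-y)$, and $F_s(y)=F_s(y')+\ell(X_s)$ for all $s$. Evaluating at $s=t$ on $B_t(y')\cap\{X_t\in D\}$ gives $\mu_t(y)\le\mu_t(y')+1+\sup_D\ell$. Since $(t,y')$ is regular, almost surely
\[
F_{t+1}(y)\ge\mu_t(y')-3A+\ell(X_{t+1})\ge\mu_t(y)-3A-1+\ell(X_{t+1})-\sup_D\ell.
\]
Since $(t,y)$ is regular, we also have $F_{t+1}(y)\ge\mu_t(y)-3A$. Therefore
\[
F_{t+1}(y)\ge\mu_t(y)-3A-1+\Bigl(\ell(X_{t+1})-\sup_D\ell\Bigr)_+.
\]
On $\{X_t\in D\}$, \eqref{eq:push} in the direction of $y'-y$ shows that the last term is at least $b|y-y'|$ with conditional probability at least $b$. Comparing with \eqref{eq:contact} on $B_t(y)\cap\{X_t\in D\}$, we get $b^2|y-y'|\le4A+1$, as required.
\end{proof}

The two lemmas together locate a part of the trace in a prescribed cylinder.

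\begin{lemma}\label{lem:growth}
There are an integer $h_*$ and $\beta_1\in(0,1/(4h_*)]$ with the following property. Let $h=r^2\in[h_*,N^2]$ be an integer. Suppose that $[X_0]=x$ almost surely, that $|x^*-x|\le r$, and that $\sum_{t<h}\Pro(H_t^c)\le\beta_1h$. Then $\tr(H)$ has at least $qr^{d+2}$ points in $[h/2,3h/5]\times B(x^*,r/16)$.
\end{lemma}

\begin{proof}
Let $s=\lceil h/2\rceil$ and $T=\lfloor h/(16L_0)^2\rfloor$. For $h_*$ large we have $s+T\le3h/5$, and Lemma \ref{lem:steer} with radius $\sqrt T$ and $w=(x^*-x)/s$ shows that $B=\{|X_s-x^*|\le\sqrt T\}$ has probability at least a constant $c>0$. For $\beta_1$ small,
\[
\sum_{t<T}\Pro(H_{s+t}^c\mid B)\le\beta_1h/c\le\beta_0T.
\]
Apply Lemma \ref{lem:abp} to $\{X_{s+t}\}_{t\ge0}$ conditioned on $B$.
\end{proof}

\subsection{A Krylov--Safonov estimate}\label{subsec:KS}

\begin{proposition}\label{prop:meet}
There are $R_*$, $N_*$ and $\beta_*\in(0,1)$ with the following property. Let $N\ge N_*$, and let $X$ and $X'$ be $(\Lambda,N)$-elliptic processes started in $B(0,N/10)$, possibly on different probability spaces. For $0\le t\le N^2$, let $G_t\in\cF_t$ and $G_t'\in\cF_t'$ have probability at least $1-\beta_*$. Then there are $t\le N^2$ and $z\in\Z^d$ such that both
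\[
G_t\cap\{|X_t-z|\le R_*/2\}\quad\text{and}\quad G_t'\cap\{|X'_t-z|\le R_*/2\}
\]
have positive probability.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of lattice points in $[N^2/2,N^2]\times B(0,N/3)$. We show that the first event has positive probability for more than half of the points $(t,z)\in\Gamma$. The same is then true of the second, and the proposition follows.

\smallskip
\noindent{\bf A hierarchy of events.} Let $H^0_t=G_t$ for $t\le N^2$, and let $H^0_t$ be the sure event for $t>N^2$. Define recursively
\[
H_t^{i+1}=\Bigl\{\sum_{s=t}^{t+h-1}\Pro_t\bigl((H_s^i)^c\bigr)\le\beta_1h\ \text{ for all }h\ge1\Bigr\}\in\cF_t.
\]
The case $h=1$ shows that $H^{i+1}_t\subseteq H^i_t$ up to a null set. Let $I_s$ be the indicator of $(H^i_s)^c$, and let $I_t^*=\sup_hh^{-1}\sum_{s=t}^{t+h-1}I_s$. Off $H^{i+1}_t$ we have $\E_tI^*_t>\beta_1$. The Hardy--Littlewood inequality $\sum_t(I_t^*)^2\le Q\sum_tI_t^2$ therefore gives
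\[
\sum_t\Pro\bigl((H_t^{i+1})^c\bigr)\le\beta_1^{-2}\sum_t\E(I_t^*)^2\le Q\sum_t\Pro\bigl((H_t^i)^c\bigr).
\]
Let $l$ be a large integer, chosen below. If $\beta_*$ is small enough in terms of $l$, some $t_0\le N^2/(30\Lambda)^2$ has $\Pro(H^{l+1}_{t_0})\ge3/4$. By \eqref{eq:doob}, $|X_{t_0}|\le3N/10$ with probability at least $1/2$. Hence $\tr(H^{l+1})$ contains a point $(t_0,z_0)$ with $|z_0|\le N/3$. Put
\[
\Pi=\{(t,z)\in\Z\times\Z^d:\ |z-z_0|^2\le t-t_0,\ t\le N^2\},\qquad E_i=\tr(H^i)\cap\Pi.
\]
Then $\Gamma\subseteq\Pi$, $\#\Pi\le QN^{d+2}$, and $E_1\supseteq\dots\supseteq E_{l+1}\ni(t_0,z_0)$. For $(t,z)\in\Pi$ and $1\le i\le l+1$, let
\[
h_i(t,z)=\min\{t-s:\ (s,x)\in E_i,\ |z-x|^2\le t-s\}.
\]
The point $(t_0,z_0)$ is always a candidate. The sets $D_i=\{(t,z)\in\Pi:h_i(t,z)\ge h_*\}$ increase with $i$.

\smallskip
\noindent{\bf The covering argument.} We claim that
\begin{equation}\label{eq:cover}
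\#D_{i+1}\le Q\,\#(E_i\setminus E_{i+1})\qquad(1\le i\le l),
\end{equation}
with $Q$ independent of $l$. Let $(t,z)\in D_{i+1}$, and let $(s,x)\in E_{i+1}$ attain the minimum $h=r^2=h_{i+1}(t,z)$. By convexity, the midpoint $\bar x=(x+z)/2$ lies in the ball around $z_0$ of radius $(s+h/2-t_0)^{1/2}\ge r/\sqrt2$. This ball therefore contains a ball $B(x^*,r/16)$ with $|x^*-\bar x|\le r/16$.

Let $\mathcal Z$ be the set of lattice points in $[s+h/2,s+3h/5]\times B(x^*,r/16)$. Then $\mathcal Z\subseteq\Pi$, and each $(s',x')\in\mathcal Z$ satisfies
\[
|z-x'|^2\le(5r/8)^2\le2h/5\le t-s'<h.
\]
By the minimality of $h$, the set $\mathcal Z$ is disjoint from $E_{i+1}$. On the other hand, Lemma \ref{lem:growth} applies to $H^i$ after conditioning on $H^{i+1}_s\cap\{[X_s]=x\}$, and shows that $\mathcal Z$ contains at least $qr^{d+2}$ points of $E_i$.

Thus, in the metric $\max(|t-t'|^{1/2},|z-z'|)$, every point of $D_{i+1}$ is the center of a ball, of some radius $r\ge1$, that contains at least $qr^{d+2}$ points of $E_i\setminus E_{i+1}$. By Vitali's lemma, there is a disjoint subfamily of these balls whose threefold dilates cover $D_{i+1}$. A ball of radius $3r$ has at most $Qr^{d+2}$ lattice points, so \eqref{eq:cover} follows.

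\smallskip
\noindent{\bf Conclusion.} Summing \eqref{eq:cover} gives $l\,\#D_1\le QN^{d+2}$. Choose $l$ so large that $\#D_1<\#\Gamma/2$. For $(t,z)\in\Gamma\setminus D_1$ there is $(s,x)\in E_1$ with $|z-x|^2\le t-s<h_*$. Condition on $H^1_s\cap\{[X_s]=x\}$. Then $G_t$ fails with probability at most $\beta_1h_*\le1/4$, and by \eqref{eq:doob}, $|X_t-X_s|>12\Lambda\sqrt{h_*}$ with probability at most $1/4$. This proves the assertion with $R_*/2=13\Lambda\sqrt{h_*}+\sqrt d$.
\end{proof}

\subsection{From nearby states to distant states}

We now apply Proposition \ref{prop:meet} to an observable of a Markov chain. The stopping time $\zeta$ and the set $S$ below are needed only in the critical case.

\begin{proposition}\label{prop:lift}
Given $d$, $\Lambda$ and $a\in(0,1)$, there are $R$, $N_0$ and $\beta>0$ with the following property. Let $N\ge N_0$. Let $\cY$ be a Markov chain, $\zeta$ a stopping time, $S$ a measurable set of states, and $X_t=\Phi_t(Y_t)$ for measurable maps $\Phi_t$ into $\RR^d$. Suppose that under both $\Pro_y$ and $\Pro_{y'}$ we have $|X_0|\le N$ and, for all $t\le aN^2$,
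\begin{itemize}
\item[(a)] the inequalities \eqref{eq:ell} hold on $\{t<\zeta,\ |X_t|\le2N\}$,
\item[(b)] the event $\{t<\zeta,\ Y_t\in S\}$ has probability at least $1-\beta$.
\end{itemize}
Suppose also that for some $s$ and $\alpha$,
\begin{itemize}
\item[(c)] $\ov_s(z,z')\ge\alpha$ whenever $z,z'\in S$, $t\le aN^2$, and $\Phi_t(z),\Phi_t(z')$ are points of $B(0,aN)$ at distance at most $R$.
\end{itemize}
Then $\ov_{s+aN^2}(y,y')\ge\beta\alpha$.
\end{proposition}

\begin{proof}
We may assume $\Lambda\ge2d$. Take $R=R_*$ and $\eta=a\beta_*/(8\Lambda)$, and put $T=s+\lfloor aN^2\rfloor$. Suppose that $\ov_T(y,y')<\beta\alpha$. Let $A$ attain the minimum in \eqref{eq:ov}, and put $\chi_t(z)=P^{T-t}(z,A)$. By Markov's inequality, for $t\le T$,
\begin{equation}\label{eq:reveal}
\Pro_y\bigl(\chi_t(Y_t)\ge\alpha/2\bigr)\le2\beta,\qquad\Pro_{y'}\bigl(1-\chi_t(Y_t)\ge\alpha/2\bigr)\le2\beta.
\end{equation}

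Let $\sigma$ be the minimum of $\zeta$, $\lfloor aN^2\rfloor$ and the first time that $|X_t|>2N$. Let $\tilde X$ agree with $X$ up to time $\sigma$ and take independent standard Gaussian steps afterwards. By (a), $\tilde X$ is $(\Lambda,N)$-elliptic under both measures. Put $t_1=\lfloor aN^2/2\rfloor$. Lemma \ref{lem:steer}, with radius $\eta N/10$ and $w=-X_0/t_1$, shows that
\[
B=\bigl\{|\tilde X_t|\le2N\text{ for all }t\le t_1,\ |\tilde X_{t_1}|\le\eta N/10\bigr\}
\]
has probability at least $c=c(d,\Lambda,a)>0$. Take $\beta=c\beta_*/6$.

Conditioned on $B$, the process $\{\tilde X_{t_1+j}\}_{j\ge0}$ is $(\Lambda,\eta N)$-elliptic. For $t_1\le t\le t_1+\eta^2N^2$, which implies $t\le aN^2$, let
\[
G_t=\Bigl\{\max_{t_1\le j\le t}|\tilde X_j|\le aN,\ \ t<\zeta,\ \ Y_t\in S,\ \ \chi_t(Y_t)<\alpha/2\Bigr\}.
\]
By \eqref{eq:doob}, (b) and \eqref{eq:reveal},
\[
\Pro_y(G_t^c\mid B)\le\frac{4\Lambda\eta}a+\frac{3\beta}c=\beta_*.
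\]
Under $\Pro_{y'}$, define $G_t'$ in the same way with $1-\chi_t$ in place of $\chi_t$. On $B\cap G_t$ and on $B\cap G'_t$ we have $\sigma\ge t$, so that $\tilde X_t=\Phi_t(Y_t)$.

Proposition \ref{prop:meet} at scale $\eta N$ now yields a time $t$ and two states $z,z'$ as in (c), with $\chi_t(z)+1-\chi_t(z')<\alpha$. By \eqref{eq:ov}, the left side is at least $\ov_{T-t}(z,z')\ge\ov_s(z,z')\ge\alpha$. This is a contradiction.
\end{proof}

\section{The mixing time proofs}\label{sec:proofs}

Throughout this section the family is elliptic, and we translate so that $y_0=0$.

\subsection{Tracking the flow}

\begin{lemma}\label{lem:track}
Let $K\subset\cB$ be compact and put $D_t=Y_t-\varphi_{t/n}(y)$. The following hold uniformly over the states $y\in K$.
\begin{itemize}
\item[(a)] For fixed $T,\delta>0$, we have $\Pro_y(\max_{t\le nT}|D_t|>\delta)=O(1/n)$.
\item[(b)] If the zero is linearly stable, then for all $t$ and all $L>0$,
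\[
\Pro_y\Bigl(|D_t|>\frac L{\sqrt n}\Bigr)\le\frac Q{L^2}+\frac{Q(n+t)}{n^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be a positive definite matrix, write $|z|_M^2=z^\top Mz$, and let $\sigma$ be the first time that $|D_t|_M>\delta$. The points $x_t=\varphi_{t/n}(y)$ stay in a fixed compact set, and $x_{t+1}-x_t=-f(x_t)/(2n)+O(1/n^2)$. By (E1), on $\{t<\sigma\}$,
\begin{equation}\label{eq:step}
\E_t|D_{t+1}|_M^2\le|D_t|_M^2-\frac1nD_t^\top M\bigl(f(Y_t)-f(x_t)\bigr)+\frac Q{n^2}.
\end{equation}
The right side is at most $(1+Q/n)|D_t|^2_M+Q/n^2$. Hence $\E|D_{t\wedge\sigma}|_M^2=O(1/n)$ for $t\le nT$. Since $\delta^2\Pro(\sigma\le t)\le\E|D_{t\wedge\sigma}|^2_M$, this gives (a).

For (b), let $M$ solve $M\cJ+\cJ^\top M=I$. Choose $\delta$ so small that
\begin{equation}\label{eq:mono}
(z-z')^\top M\bigl(f(z)-f(z')\bigr)\ge q|z-z'|_M^2\qquad\text{for }|z|_M,|z'|_M\le2\delta.
\end{equation}
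Choose $T$ so that $|\varphi_s(y)|_M\le\delta$ for all $y\in K$ and $s\ge T-1$. From time $\lfloor nT\rfloor$ on, the right side of \eqref{eq:step} is at most $(1-q/n)|D_t|_M^2+Q/n^2$. It follows that for all $t$,
\[
\E\bigl[|D_t|_M^2;\ t<\sigma\bigr]\le\frac Qn,\qquad\E|D_{t\wedge\sigma}|_M^2\le\frac Qn+\frac{Qt}{n^2}.
\]
Markov's inequality, applied to each of these bounds, gives (b).
\end{proof}

In the linearly stable case, \eqref{eq:mono} and the Lipschitz continuity of the flow over bounded times also give
\begin{equation}\label{eq:decay}
|\varphi_{s+s'}(y)|\le Qe^{-qs'}|\varphi_s(y)|\qquad(y\in K,\ s,s'\ge0).
\end{equation}
In particular, $t_n(y)=O(n\log n)$ on $K$.

\subsection{Overlap on the scale of the fluctuations}

The next lemma does not use linear stability.

\begin{lemma}\label{lem:overlap}
For every $L\ge1$ there are $R$ and $\beta>0$ such that the following holds for all $s$ and all $\rho\in[n^{-1/2},\kappa]$. If the orbit of $x$ stays in $B(0,\rho/2)$ during the time interval $[0,1]$, then any two states $y,y'\in B(x,L/\sqrt n)$ satisfy
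\[
\ov_{s+n}(y,y')\ge\beta\,\alpha_s(R,\rho).
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:lift} with
\[
\Phi_t(z)=n\bigl(z-\varphi_{t/n}(x)\bigr),\qquad N=L\sqrt n,\qquad a=\frac1{2L^2},
\]
with $\zeta=\infty$, and with $S$ the whole state space. If $t\le aN^2=n/2$ and $|X_t|\le2N$, then $Y_t\in B(0,\kappa)$ and $f(Y_t)-f(\varphi_{t/n}(x))=O(L/\sqrt n)$. So $\Delta_t$ is the centered increment $\xi(Y_t)-\E_t\xi(Y_t)$ plus an $\cF_t$-measurable term of size $O(L^2/N)$. This gives the first two inequalities in \eqref{eq:ell}.

The third follows from (E2). Indeed, $\Delta_t=\xi(Y_t)+\frac12f(\varphi_{t/n}(x))+O(1/n)$, and after decreasing $\kappa$ once and for all we may assume that $|f|$ is smaller on $B(0,\kappa)$ than the constant in (E2).

Finally, $|\Phi_t(z)|\le aN$ implies $|z|\le\rho/2+n^{-1/2}/2\le\rho$. So (c) holds with $\alpha=\alpha_s(R,\rho)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

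Assume first that the family is concentrated. Start the chain from $\pi$ and run it for $Cn\log n$ steps, with $C$ large. The starting point lies in a fixed ball inside $\cB$ with probability $1-o(1)$. So \eqref{eq:decay} and Lemma \ref{lem:track}(b) give, for $L\ge2$,
\begin{equation}\label{eq:pi}
\pi\bigl(B(0,L/\sqrt n)\bigr)\ge1-Q/L^2-o(1).
\end{equation}

\smallskip
\noindent{\bf The lower bound in (ii).} If $|\varphi_{t/n}(y)|\le3L/\sqrt n$, then \eqref{eq:decay} gives $t_n(y)\le t+C_Ln$ for a constant $C_L$. Thus $|\varphi_{t/n}(y)|>3L/\sqrt n$ whenever $0\le t<t_n(y)-C_Ln$. For such $t$, Lemma \ref{lem:track}(b) gives $P^t(y,B(0,L/\sqrt n))\le Q/L^2+o(1)$. By \eqref{eq:pi}, the distance from $\pi$ exceeds $\ep$ if $L$ is large.

\smallskip
\noindent{\bf The upper bound in (ii).} Now assume all of (i). By \eqref{eq:decay}, $|\varphi_{t/n}(y)|\le Q/\sqrt n$ for $t\ge t_n(y)$. By Lemma \ref{lem:track}(b) and \eqref{eq:pi}, we can fix $L$ so that $D=B(0,L/\sqrt n)$ has mass at least $1-\ep/2$ under $\pi$ and under $P^t(y,\cdot)$ for all $t_n(y)\le t\le n^{3/2}$. Lemma \ref{lem:overlap} with $x=0$ and $\rho=n^{-1/2}$, together with local coalescence, gives constants $C$ and $\alpha>0$ such that $\ov_{Cn}\ge\alpha$ on $D\times D$. Choose $l$ with $(1-\alpha)^l\le\ep/2$. Lemma \ref{lem:tv}(a) then gives
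\[
\taum(\cY;\ep,y)\le\lceil t_n(y)\rceil+lCn.
\]

\smallskip
\noindent{\bf Necessity of (i).} Assume (ii). Every state $y\in B(0,n^{-1/2})$ has $t_n(y)=0$, and so $\|P^{C_\ep n}(y,\cdot)-\pi\|_{TV}\le\ep$ for a constant $C_\ep$. With $\ep=1/4$, any two such states have overlap at least $1/2$ at time $C_\ep n$. This is local coalescence. By Lemma \ref{lem:track}(a), $P^{C_\ep n}(y,\cdot)$ converges weakly to the point mass at the origin for each fixed $\ep$. Hence so does $\pi$.

\smallskip
\noindent{\bf The worst starting point.} Assume \eqref{eq:quad}, and let $K\subset\cB$ be a compact neighborhood of the origin. By the Jordan decomposition, $\|e^{-s\cJ/2}\|$ is bounded above and below by constant multiples of
\[
w(s)=(1+s)^{k-1}e^{-\lambda_1s/2}.
\]
For small $|y|$ the flow converges at every exponential rate below $\lambda_1/2$, so $|\varphi_s(y)|\le Q|y|e^{-\lambda_1s/3}$. Variation of constants gives
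\[
\bigl|\varphi_s(y)-e^{-s\cJ/2}y\bigr|\le Q|y|^2\int_0^sw(s-s')e^{-2\lambda_1s'/3}\,ds'\le Q|y|^2w(s).
\]
Orbits from $K$ reach any small ball around the origin in bounded time, so $|\varphi_s(y)|\le Qw(s)$ on $K$. Conversely, given $s$, choose a unit vector $e$ with $|e^{-s\cJ/2}e|\ge qw(s)$, and a state $y$ within distance $O(1/n)$ of $\delta e$. Then
\[
|\varphi_s(y)|\ge\bigl(q\delta-Q\delta^2-O(1/n)\bigr)w(s).
\]
With $\delta$ small and fixed, we conclude that the supremum of $|\varphi_s(y)|$ over the states in $K$ is $\Theta(w(s))$, uniformly in $s$.

For fixed real $c$ we have $\sqrt n\,w(t_n^*/n+c)\to\lambda_1^{1-k}e^{-\lambda_1c/2}$. Together with \eqref{eq:decay}, this shows that the supremum of $t_n(y)$ over the states in $K$ is $t_n^*+O(n)$. The last assertion of the theorem now follows from (ii). \hfill$\Box$

\subsection{The one-step criteria and the global bounds}

\begin{proof}[Proof of Proposition \ref{prop:criteria}]
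(a) The restriction of $\nu$ to a large ball is still aperiodic, so we may assume that $\nu$ has bounded support. Since $\nu$ is not carried by a hyperplane, $\int|e^\top x|\,\nu(dx)$ is bounded below over unit vectors $e$. This gives (E2) for small $\kappa$.

Fix $R$. We claim that for some $l$, the measure $\nu^{*l}$ and its translate by $x$ have common mass at least $q$ whenever $|x|\le R$, where $x\in\Z^m$ in the lattice case. In that case, write each of the finitely many vectors $x$ as a sum of $l$ differences of atoms, allowing zero differences. In the other case, some power of $\nu$ dominates a nonzero bounded density, whose convolution square is continuous. So some power dominates a multiple of Lebesgue measure on a ball, and a further power does so on a ball of radius $R$. This proves the claim.

Let $\mu_j$ be the law of $n(Y_j-y)$ under $\Pro_y$. Then
\[
\mu_{j+1}(A)=\int\Pro\bigl(x+\xi(y+x/n)\in A\bigr)\,\mu_j(dx).
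\]
By \eqref{eq:minor} and induction on $j$, we get $\mu_l(A)\ge\nu^{*l}(A)-o(1)$, uniformly in $A$ and $y\in B(0,\rho_n)$. Hence $\alpha_l(R,\rho_n)\ge q-o(1)$.

(b) Summing \eqref{eq:foster} over $T$ steps gives
\[
\frac1T\sum_{t<T}P^t(y,K^c)\le\frac{QnV(y)}T+\frac Qn.
\]
The left side is also at most $1$. Integrating against $\pi$ and letting $T\to\infty$ gives $\pi(K^c)\le Q/n$. The flow carries $K$ into any given neighborhood of the origin in bounded time, so Lemma \ref{lem:track}(a) and stationarity show that the family is concentrated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
In both parts the family is concentrated, by Proposition \ref{prop:criteria}(b).

(a) Enlarge $K$ to a compact neighborhood of the origin in $\cB$. By \eqref{eq:foster} and optional stopping, its hitting time $\tau_K$ has $\E_y\tau_K\le QnV(y)$. The strong Markov property gives
\[
\|P^{t+s}(y,\cdot)-\pi\|_{TV}\le\Pro_y(\tau_K>t)+\sup_{z\in K}\|P^s(z,\cdot)-\pi\|_{TV}.
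\]
Both assertions now follow from Markov's inequality and Theorem \ref{thm:main}.

(b) The lower bound in Section \ref{subsec:main} did not use coalescence. In the upper bound, the ball $D$ has mass at least $1-\ep/2$ at a common time $t_n^*+O(n)$, from every starting state. By the Markov property it has this mass at all later times too. For any $s\ge n$, Lemma \ref{lem:overlap} gives $\ov_{2s}\ge\beta\alpha_s(R,n^{-1/2})$ on $D\times D$. Lemma \ref{lem:tv}(a) with $l=O_\ep(1/\alpha_s(R,n^{-1/2}))$ gives the upper bound. Finally, the choice $s=\taum(\cY;1/4)$ makes all overlaps at least $1/2$, so $c_n\le2\taum(\cY;1/4)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}

The zero is stable, so no eigenvalue of $\cJ$ has negative real part. By assumption, one has real part zero. Let $A=e^{-\cJ/(2n)}$. There is a unit vector $w\in\mathbb C^m$, independent of $n$, with $w^\top A=\theta w^\top$ and $|\theta|=1$. Put
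\[
T=n^{1/(4m+4)},\qquad r=\sqrt{T/n},\qquad\text{so that}\quad T^{2m+1}r=T^{-1/2}\to0.
\]
We have $\|A-I\|\le Q/n$, and $\|A^t\|\le QT^{m-1}$ for $t\le nT$.

Let $\sigma$ be the exit time from the unit ball, and let $M_t=\sum_{s<t\wedge\sigma}(Y_{s+1}-\E_sY_{s+1})$. By (E1) and \eqref{eq:quad}, for $t<\sigma$,
\begin{equation}\label{eq:linear}
Y_{t+1}=AY_t+M_{t+1}-M_t+\varepsilon_t,\qquad|\varepsilon_t|\le\frac Qn\Bigl(|Y_t|^2+\frac1n\Bigr).
\end{equation}
Let $\tilde M_t=\sum_{s<t}\theta^{-s-1}w^\top(M_{s+1}-M_s)$. Fix $l$ with $1-2/l>\ep$. By Doob's inequality there is an $L$ such that, from any starting state, the event
\[
G=\Bigl\{\max_{t\le nT}\bigl(|M_t|+|\tilde M_t|\bigr)\le Lr\Bigr\}
\]
has probability at least $1-1/l$. Choose states $y_1,\dots,y_l$ with $|y_j|=O(r)$ and $|w^\top y_j|=3jLr+o(r)$.

Start from $y_j$ and suppose that $G$ occurs. Summation by parts gives
\[
\sum_{s<t}A^{t-1-s}(M_{s+1}-M_s)=M_t+\sum_{s<t}A^{t-1-s}(A-I)M_s,
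\]
which has norm $O(T^mr)$ for $t\le nT$. Solving \eqref{eq:linear}, we get
\[
|Y_t|\le Q_1T^m\Bigl(r+\max_{s<t}|Y_s|^2\Bigr)\qquad(t\le nT\wedge\sigma).
\]
Since $T^{2m}r\to0$, induction gives $|Y_t|\le2Q_1T^mr$ for these $t$, and so $\sigma>nT$. Consequently
\[
\sum_{t<nT}|\varepsilon_t|=O\bigl(T^{2m+1}r^2\bigr)=o(r).
\]
Multiplying \eqref{eq:linear} by $\theta^{-t-1}w^\top$ and summing, we find that at time $t=\lfloor nT\rfloor$,
\[
\bigl||w^\top Y_t|-3jLr\bigr|\le Lr+o(r)<3Lr/2.
\]
These inequalities define disjoint sets for $j=1,\dots,l$. Lemma \ref{lem:tv}(b) completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:critical}}

Put
\[
\rho=n^{-1/(p+1)},\qquad T_n=n^2\rho^2=n^{2p/(p+1)}.
\]
Then $\rho^p=1/(n\rho)$, $\rho^{2p}=o(1/n)$, and $n\log n\ll T_n\ll n^2$. We will use Proposition \ref{prop:lift} twice. The first use, through Lemma \ref{lem:overlap}, passes from distance $1/n$ to distance $n^{-1/2}$. The second passes from $n^{-1/2}$ to $\rho$ and involves only the neutral coordinates.

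\smallskip
\noindent{\bf Change of coordinates.} Cutting off its nonlinear part outside a small ball, we extend the coordinate map in \eqref{eq:normal} to a bi-Lipschitz $C^2$ diffeomorphism $\Psi$ of $\RR^m$ with bounded second derivatives. The rescaled increment of $\Psi(Y_t)$ is $\nabla\Psi(y)\xi+O(|\xi|^2/n)$, and it is also $O(|\xi|)$. So $\Psi(Y_t)$ is again a concentrated elliptic family. It is locally coalescent within radius $\theta\rho$ for some fixed $\theta>0$. We work with this family and write $Y_t=(u_t,v_t)$.

\smallskip
\noindent{\bf Moment bounds.} Let $H(v)=v^\top Mv$, where $MA+A^\top M=I$, and let $U(y)=W(u)+H(v)$. Both functions have Lipschitz gradients, and $U(y)$ is comparable to $|y|^2$. By \eqref{eq:normal}, along the flow in a small ball $B(0,\delta)$,
\[
\dot H\le-\tfrac12|v|^2+Q|u|^{2p},\qquad\dot W\le-q|u|^{p+1}+o(|y|^{p+1}).
\]
Since $p>1$, it follows that $\dot U\le-q|y|^{p+1}$ if $\delta$ is small. With $\omega=(p-1)/2$, Taylor's formula and (E1) give, for $|y|\le\delta$,
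\begin{align}
\E_yU(Y_1)&\le U(y)-\frac qnU(y)^{1+\omega}+\frac Q{n^2},\label{eq:U}\\
\E_yH(v_1)&\le\Bigl(1-\frac qn\Bigr)H(v)+\frac Qn|u|^{2p}+\frac Q{n^2}.\label{eq:H}
\end{align}
Let $\zeta_r$ be the exit time from $B(0,r)$. We claim that for $r\le\delta$ and $t\ge1$,
\begin{align}
\Pro_y(\zeta_r\le t)&\le Q\bigl(|y|^2+t/n^2\bigr)/r^2,\label{eq:A}\\
\E_y\bigl[|Y_t|^2;\ t<\zeta_\delta\bigr]&\le Q\bigl((n/t)^{1/\omega}+\rho^2\bigr),\label{eq:B}\\
\E_y\bigl[|v_t|^2;\ t<\zeta_r\bigr]&\le Q\bigl(e^{-qt/n}|v_0|^2+r^{2p}+1/n\bigr).\label{eq:C}
\end{align}
Optional stopping in \eqref{eq:U} gives \eqref{eq:A}, and iteration of \eqref{eq:H} gives \eqref{eq:C}.

For \eqref{eq:B}, put $x_t=\E_y[U(Y_t);t<\zeta_\delta]$. By \eqref{eq:U} and Jensen's inequality, $x_{t+1}\le x_t-\frac qnx_t^{1+\omega}+Q/n^2$. Define $x_*$ by $qx_*^{1+\omega}=2Q/n$, so that $x_*=O(\rho^2)$. While $x_t\ge x_*$ we have $x_{t+1}\le x_t(1-\frac q{2n}x_t^\omega)$, and therefore $x_{t+1}^{-\omega}\ge x_t^{-\omega}+\omega q/(2n)$. Once below $x_*$, the sequence never exceeds $x_*+Q/n^2$. This proves \eqref{eq:B}.

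\smallskip
\noindent{\bf Tightness.} Let $D_L=\{|u|\le L\rho,\ |v|\le L/\sqrt n\}$. We show that for all $a,\gamma\in(0,1)$ there is an $L$ such that, for every fixed $C$,
\begin{equation}\label{eq:tight}
\pi(D_L)\ge1-\gamma,\qquad P^t(y,D_L)\ge1-\gamma\quad(y\in K,\ aT_n\le t\le CT_n).
\end{equation}
We follow the chain through five stages, each of which fails with probability at most $\gamma/6$.
\begin{enumerate}
\item By Lemma \ref{lem:track}(a), after $O(n)$ steps it is in any prescribed ball $B(0,\delta')$.
\item If $\delta'$ is small, then by \eqref{eq:A} it stays in $B(0,\delta)$ from then until time $t$.
\item At time $t-\lfloor aT_n/2\rfloor$ it is in $B(0,L'\rho)$ for some $L'=L'(a,\gamma)$. This follows from \eqref{eq:B}, since $(n/T_n)^{1/\omega}=\rho^2$.
\item If $L$ is large, then by \eqref{eq:A} it stays in $B(0,L\rho)$ from then until time $t$.
\item If $L$ is large, then $|v_t|\le L/\sqrt n$. Indeed, over the last $\lfloor aT_n/2\rfloor$ steps, the bound \eqref{eq:C} with $r=L\rho$ is $(Q+o(1))/n$.
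\end{enumerate}
Thus $P^t(y,D_L)\ge1-5\gamma/6$. Since $\pi(K)\to1$, the bound for $\pi$ follows by stationarity.

\smallskip
\noindent{\bf Overlap.} We show that for all $L\ge1$ and $a\in(0,1)$ there is an $\alpha>0$ such that
\begin{equation}\label{eq:critov}
\ov_{aT_n}\ge\alpha\quad\text{on }D_L\times D_L.
\end{equation}
Apply Proposition \ref{prop:lift} with
\[
\Phi_t(u,v)=ne^{-t\Omega/n}u,\qquad N=Ln\rho,\qquad\zeta=\zeta_{L_1\rho},\qquad S=\{|v|\le L_2/\sqrt n\},
\]
where $L_1$ and $L_2$ are chosen below. The matrices $e^{-t\Omega/n}$ are orthogonal, and for $t<\zeta$,
\[
\Delta_t=e^{-(t+1)\Omega/n}\bigl(n(u_{t+1}-u_t)-\Omega u_t+O(1/n)\bigr).
\]
By \eqref{eq:normal}, for any fixed $L_1$ and $t<\zeta$,
\begin{equation}\label{eq:slowdrift}
|\E_t\Delta_t|\le|g(u_t)|+o(\rho^p).
\end{equation}
When $|X_t|\le2N$ we have $|u_t|\le2L\rho$, and this bound is at most $QL^{p+1}/N$. The other two inequalities in \eqref{eq:ell} follow from (E1) and (E2). So for large $n$, condition (a) holds with a $\Lambda$ that depends on $L$ but not on $L_1$.

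We use the proposition with a small parameter $a'\le a/(2L^2)$ in place of $a$, so that $a'N^2\le aT_n/2$. This fixes $R$ and $\beta$. By \eqref{eq:A} and \eqref{eq:C}, we can then choose $L_1$ and $L_2$ so large that (b) holds for all starting states in $D_L$.

Two states $z,z'$ as in (c) satisfy $|z-z'|\le3L_2/\sqrt n$ and $|z|\le2a'L\rho$. If $a'$ was chosen small enough in terms of $L$ and $\theta$, the orbit of $z$ stays in $B(0,\theta\rho/2)$ for one unit of time. Lemma \ref{lem:overlap} with $x=z$, together with local coalescence, gives (c) with $s=O(n)$ and an overlap bounded away from zero. Since $s+a'N^2\le aT_n$, this proves \eqref{eq:critov}.

\smallskip
\noindent{\bf The upper bounds.} Combine \eqref{eq:tight} and \eqref{eq:critov} in Lemma \ref{lem:tv}(a), with $t=s=\lceil aT_n\rceil$. Taking $a=1/2$, $\gamma=\ep/2$ and $l$ large gives $\taum(\cY;\ep,K)=O_\ep(T_n)$. Taking $\gamma=1/2$ and $l=1$ shows that for every $a\in(0,1)$ there is an $\ep_a\in(0,1/2]$ with
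\begin{equation}\label{eq:early}
\taum(\cY;1-\ep_a,K)\le3aT_n.
\end{equation}

\smallskip
\noindent{\bf The lower bound.} Fix $l$ with $1-2/l>\ep$ and a unit vector $e\in\RR^d$. For $1\le j\le l$, start the chain from a state within distance $O(1/n)$ of $(j\rho e,0)$. By \eqref{eq:A}, we can choose $L_1$ so that $\zeta=\zeta_{L_1\rho}$ exceeds $T_n$ with probability at least $1-1/(2l)$. Let $X_t=\Phi_t(Y_t)$ as above and $t=\lfloor aT_n\rfloor$, where $a<1$. By \eqref{eq:slowdrift},
\[
\E|X_{t\wedge\zeta}-X_0|\le Q_l\bigl(t\rho^p+\sqrt t\bigr)\le2Q_l\sqrt a\,n\rho.
\]
Now $|X_t|=n|u_t|$. So if $a$ is small, $\bigl||u_t|-j\rho\bigr|<\rho/2$ with probability at least $1-1/l$. Lemma \ref{lem:tv}(b) gives $\taum(\cY;\ep,K)\ge aT_n$.

\smallskip
\noindent{\bf Absence of cutoff.} We have just shown that $\taum(\cY;1/2,K)\ge cT_n$ for some $c\in(0,1)$. Take $a=c/6$ in \eqref{eq:early}. Then $\taum(\cY;\ep_a,K)\ge cT_n\ge2\taum(\cY;1-\ep_a,K)$. \hfill$\Box$

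\section{Applications}\label{sec:appl}

In the first two applications, $h:\RR^m\to[0,\infty)$ is a $C^3$ function with $h(0)=0$ and positive definite Hessian $\cH=\nabla^2h(0)$. We assume that $|\nabla h|$ is bounded away from zero outside every neighborhood of the origin. Following the gradient downwards shows that $h(y)\ge q(|y|-1)$. The set $K$ is any compact neighborhood of the origin.

\subsection{The Metropolis--Hastings algorithm}

Let $\pi\propto e^{-nh}$, on $\RR^m$ or on $\frac1n\Z^m$. These measures converge weakly to the point mass at the origin. Let $Z$ be a bounded symmetric random vector with an aperiodic law and covariance matrix $\Sigma$. From $y$, the chain proposes $y'=y+Z/n$ and accepts with probability $1\wedge e^{-n(h(y')-h(y))}$. The following formula is suggested on heuristic grounds in \cite[Section 4.1]{J}.

\begin{proposition}
The Metropolis--Hastings chain satisfies
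\[
\taum(\cY;\ep,K)=\frac1{\lambda_1(\Sigma\cH)}\,n\log n+O(n).
\]
\end{proposition}

\begin{proof}
The acceptance probability is $\exp(-(Z^\top\nabla h(y))_+)+O(1/n)$, uniformly on compact sets. By the symmetry of $Z$, (E1) holds with
\[
f(y)=\E\bigl[Z\,\psi(Z^\top\nabla h(y))\bigr],\qquad\psi(x)=\operatorname{sgn}(x)(1-e^{-|x|}).
\]
The function $\psi$ is $C^1$ and $\psi(x)=x+O(x^2)$. So $f$ is $C^1$ and satisfies \eqref{eq:quad} with $\cJ=\Sigma\cH$, which is diagonalizable with positive eigenvalues. Since $\nabla h^\top f>0$ away from the origin, $\cB=\RR^m$. Near the origin every proposal is accepted with probability at least $1/2$, so \eqref{eq:minor} holds with $\nu$ equal to half the law of $Z$. Apply Proposition \ref{prop:criteria}(a) and Theorem \ref{thm:main}.
\end{proof}

\subsection{Stochastic gradient descent and Hamiltonian Monte Carlo}

Consider the recursion
\[
Y_{t+1}=Y_t-\frac1{2n}G_t(Y_t),
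\]
where the $G_t$ are independent copies of a random continuous vector field $G$ with $\E G(y)=\nabla h(y)$.

\begin{proposition}
Suppose that $\nabla^2h$ is bounded and that $\E|G(y)|^2\le Q(1+|\nabla h(y)|^2)$. Suppose also that, as $y\to0$, the law of $G(y)$ converges in total variation to a law that is not singular. Then the chain has a stationary distribution, and
\[
\taum(\cY;\ep,K)=\frac1{\lambda_1(\cH)}\,n\log n+O(n).
\]
\end{proposition}

\begin{proof}
Conditions (E1) and \eqref{eq:minor} hold with $f=\nabla h$, and $\cB=\RR^m$. Taylor's formula gives
\[
\E_yh(Y_1)\le h(y)-\frac1{4n}|\nabla h(y)|^2+\frac Q{n^2},
\]
which is \eqref{eq:foster} with $V=h$. A Feller chain whose Lyapunov function has drift bounded above, and uniformly negative off a compact set, has a stationary distribution \cite[Theorem 12.3.4]{MT}. Apply Proposition \ref{prop:criteria} and Theorem \ref{thm:main}.
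\end{proof}

One example is least-squares regression with independent Gaussian features $X\sim N(0,\Sigma)$ and errors $\varepsilon\sim N(0,\sigma^2)$, both nondegenerate. Centering the parameter at its true value, we have $G(y)=-2X(\varepsilon-X^\top y)$ and $h(y)=y^\top\Sigma y$. The law of $(X,\varepsilon-X^\top y)$ is continuous in total variation, and $X\varepsilon$ has a density. So the mixing time is $n\log n/(2\lambda_1(\Sigma))+O(n)$, without the truncation used in \cite[Section 4.3]{J}.

Another example is the frequently refreshed Hamiltonian Monte Carlo scheme of \cite[Section 4.4]{J},
\[
Y_{t+1}=Y_t-\frac{a^2}{2n}\nabla h(Y_t)+\frac anZ_t,\qquad Z_t\sim N(0,I).
\]
If $\nabla^2h$ is bounded, the proposition applies with $a^2h$ in place of $h$. The mixing time is $n\log n/(a^2\lambda_1(\cH))+O(n)$. This is the leading term expected in \cite{J}, and the error term is still $O(n)$. Some growth condition is needed, since the untruncated recursion can be transient when $\nabla h$ grows faster than linearly \cite{RT}.

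\subsection{Glauber dynamics with nonreciprocal interactions}

Divide $n$ spins into two equal blocks with magnetizations $y=(y_1,y_2)\in[-1,1]^2$, and fix a real $2\times2$ matrix $M$. In each step a uniformly chosen spin is resampled. If it belongs to block $i$, it becomes $+1$ with probability $(1+\tanh(My)_i)/2$ and $-1$ otherwise. Two-population models of this kind are studied in \cite{CFT}.

The magnetization chain $\cY$ satisfies (E1) with
\[
f(y)=2(y-\tanh My),\qquad\cJ=2(I-M),
\]
where $\tanh$ acts coordinatewise. In the coordinates $(1+y_i)/4$ it is a lazy nearest-neighbor chain on a subset of $\frac1n\Z^2$, so \eqref{eq:minor} holds. Let $0\le\beta\le1$ and $\gamma\ne0$.

\paragraph{One-way interaction.} Let $M=\bigl(\begin{smallmatrix}\beta&\gamma\\0&\beta\end{smallmatrix}\bigr)$ with $\beta<1$. Along the flow $y_2\to0$, and hence $y_1\to0$, so $\cB=\RR^2$. Here $k=2$, and Corollary \ref{cor:global}(a) gives
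\[
\taum(\cY;\ep)=\frac n{2(1-\beta)}(\log n+2\log\log n)+O(n).
\]

\paragraph{Opposing interactions.} Let $M=\bigl(\begin{smallmatrix}\beta&-\gamma\\\gamma&\beta\end{smallmatrix}\bigr)$. In the variable $x=My$ the flow is $\dot x=-x+M\tanh x$. Along it, $\sum_i\log\cosh x_i$ has derivative $\sum_i(\beta\tanh x_i-x_i)\tanh x_i$, which is negative for $x\ne0$. So again $\cB=\RR^2$. For $\beta<1$,
\[
\taum(\cY;\ep)=\frac1{2(1-\beta)}\,n\log n+O(n).
\]
For $\beta=1$, the variable $z=x_1+ix_2$ satisfies
\[
\dot z=i\gamma z-\frac{1+i\gamma}{12}\bigl(3z|z|^2+\bar z^3\bigr)+O(|z|^5).
\]
A substitution $z\mapsto z+c\bar z^3$ removes the term $\bar z^3$. The zero is therefore critical of order $3$, with $W=|z|^2$. By Theorem \ref{thm:critical}, the mixing time is $\Theta(n^{3/2})$ and there is no cutoff.

\section{Discussion and open problems}

For nondegenerate noise with two moments, Theorem \ref{thm:main} characterizes when the flow determines the mixing time in the basin of a linearly stable zero. Several cases remain outside our results.

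The first is noise that violates (E2) but is carried in all directions by the drift, as in stochastic gradient descent with momentum. Our method would need a hypoelliptic version of Proposition \ref{prop:meet}.

The second is a stable zero that is not of the form \eqref{eq:normal}, because the neutral part of $\cJ$ has a nontrivial Jordan block or because the restoring force has different orders in different directions. Theorem \ref{thm:slow} gives a polynomial lower bound there, with an exponent that we have not tried to optimize. We determine neither the true order nor whether cutoff can occur. Starting points outside the basin, such as saddles, are also not treated.

Finally, the constants in Section \ref{sec:prelim} deteriorate rapidly with the dimension. The problem of letting $m$ grow with $n$, posed in \cite[Section 5]{J}, is not addressed by this approach.

\end{document}
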